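\documentclass[12pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Approximate ``Law of One Price'' in Random Assignment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an assignment game with $n$ firms, at least $n$ workers and bounded i.i.d.\ productivities, agents on the same side of the market earn nearly the same amount. Hassidim and Romm proved that with probability $1-O(1/n)$ their payoffs differ by $O(\log^2(n)/n)$ in every core allocation. We give a self-contained proof that consists of one union bound and one recursion on the sorted list of salaries. It constructs no graph and no alternating paths, and it treats balanced and unbalanced markets in a single case. It also shows that $n$ can be replaced by the number of workers, both in the bound and in the error probability.
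\end{abstract}

\section{Introduction} \label{sec:introduction}

Competition should lead interchangeable workers to be paid alike. \cite{hr2014} showed that this ``law of one price'' survives, up to a small error, when workers are interchangeable only in a statistical sense. Their setting is the assignment game of \cite{ss1971}, with the productivity of each firm-worker pair drawn independently from a bounded distribution. Their main theorem says that with high probability, throughout the core, any two salaries and any two profits differ by $O\left(\frac{\log^2(n)}{n}\right)$.

The original proof works in a directed graph in which firms point to their favorite workers and workers point to their employers. It uses three expansion estimates for this graph, and a fourth estimate that converts ranks into productivities. It then joins two given firms by growing paths from both ends. The argument branches according to whether the excess of workers is zero, at most $n$, or larger than $n$.

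This paper gives a shorter proof, based on two observations. The first is that the imbalance can be removed at the start. We add fictitious firms, with random productivities and with the largest possible profit, until the matrix is square. The only two inequalities that we need from the core remain true, so there is just one case to consider.

The second observation is that one can sort the salaries instead of searching for paths. No firm pays its own worker much more than the salary of a worker who suits it almost perfectly. Take the $s$ lowest-paid workers, and all firms other than the employers of the $2s$ lowest-paid. A union bound shows that some pair between these two groups is almost perfect, however the groups were chosen. Hence doubling a rank in the salary list raises the salary by only $O\left(\frac{\log(n)}{n}\right)$. The same holds when ranks are counted from the top, and logarithmically many doublings lead from either end to the median.

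\autoref{sec:related_work} places the argument in the literature and \autoref{sec:model} sets up the model. \autoref{sec:approx_lop} states the theorem and gives the entire proof. \autoref{sec:applications} derives the division of the surplus, and \autoref{sec:conclusion} comments on the scope of the method.

\section{Related Work} \label{sec:related_work}

The theorem is due to \cite{hr2014}, and our inequality \eqref{eq:step} is a version of the one-step comparison in their Claim~6. The closest earlier argument besides theirs is that of \citet[Section~10]{talagrand1995}. To bound the largest cost in an optimal random assignment, he shows that the entries below a threshold of order $\frac{\log(n)}{n}$ form an expanding graph, and deduces that there are short alternating cycles. Our use of a fixed threshold follows his. Our Claim~\ref{cl:blocks} is a weak expansion property, written as a statement about submatrices, and growth by doubling underlies both of these earlier proofs. Adding dummy rows to a rectangular assignment problem is also a standard device. What we contribute is the reduction of every market to the two inequalities \eqref{eq:square} on a square i.i.d.\ matrix, and the recursion on sorted salaries that replaces the construction of paths.

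Longer arguments give finer information. For square matrices of uniform costs, \cite{fs2007} bound the cost of alternating paths by $O\left(\frac{\log(n)}{n}\right)$, adding to the expansion argument a large deviation estimate along paths.\footnote{Later versions of Hassidim and Romm's paper \citep[see][]{hr2015} also allow agents to differ in quality. As we recall, they obtain the rate $\log(n)/n$ by the method of Frieze and Sorkin; we have not checked this against the text.} In the same setting, \cite{mordant2026} computes the exact law of one selected dual solution, and approximates it by a law under which the gaps between the sorted dual variables are independent exponentials. \cite{kss2014} use order statistics to bound the size of the core in a different model, with finitely many types of agents. None of these results is used below.

\section{Model and Notation} \label{sec:model}

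The market $M^n$ has $n$ firms and $N = n + k(n)$ workers, where $k(n) \geq 0$ is arbitrary. Firm $i$ and worker $j$ can jointly produce $\alpha_{ij}$. These numbers are drawn independently from a distribution $G$ on $[0,1]$ with a continuous and strictly positive density $g$, and we write $\delta = \min g > 0$. Logarithms are natural unless a base is shown.

An \textbf{allocation} $(\mu,u,v)$ consists of a matching $\mu$ between firms and workers, profits $u$ and salaries $v$, with total payoff at most the total output of $\mu$. It belongs to the \textbf{core} $C(M^n)$ if no coalition can make all of its members better off by matching among themselves. Since the output of a coalition is a sum over disjoint pairs, this is equivalent to
\begin{equation} \label{eq:core}
u_i \geq 0, \qquad v_j \geq 0, \qquad u_i + v_j \geq \alpha_{ij} \qquad \text{for all } i, j.
\end{equation}
Summing \eqref{eq:core} over the pairs of $\mu$ and comparing with the total output shows that, in the core, each matched pair receives exactly its own output and each unmatched agent receives $0$.

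\section{An approximate law of one price} \label{sec:approx_lop}

\begin{theorem} \label{th:approx_lop}
There is a constant $c$, depending only on $G$, such that with probability $1 - O\left(\frac{1}{n}\right)$ every $(\mu,u,v) \in C(M^n)$ satisfies
\begin{enumerate}
\item $|u_i - u_j| \leq \frac{c \log^2 n}{n}$ for all firms $i,j$, and
\item $|v_i - v_j| \leq \frac{c \log^2 n}{n}$ for all workers $i,j$.
\end{enumerate}
More precisely, if $N \geq 8$, then with probability at least $1 - \frac{2}{N-1}$ every core allocation has all of its numbers $v_j$ and $1-u_i$ in one interval of length $\eta = \frac{48 \log^2 N}{\delta N}$.
\end{theorem}

Extend $\alpha$ to an $N \times N$ matrix by adding $k(n)$ fictitious firms, whose productivities are further independent draws from $G$. These rows are drawn once and serve for all allocations. Put $\eps = \frac{12 \log N}{\delta N}$, and call an entry of the extended matrix \textbf{good} if it is at least $1-\eps$.

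\begin{claim} \label{cl:blocks}
With probability at least $1 - \frac{2}{N-1}$, for every integer $1 \leq s \leq N/3$, every $s \times (N-2s)$ submatrix and every $(N-2s) \times s$ submatrix contains a good entry.
\end{claim}

\begin{proof}
An entry fails to be good with probability at most $\max\{1-\delta\eps, 0\} \leq e^{-\delta\eps}$. For a given $s$ there are $2\binom{N}{s}\binom{N}{2s} \leq 2N^{3s}$ submatrices to consider, each with at least $sN/3$ entries. The probability that the claim fails is therefore at most
\[
\sum_{s \geq 1} 2N^{3s} e^{-\delta \eps s N/3} = 2\sum_{s \geq 1} N^{-s} = \frac{2}{N-1}. \qedhere
\]
\end{proof}

\begin{claim} \label{cl:square}
Take any core allocation, and give each fictitious firm the profit $u_i = 1$. The $N$ firms and $N$ workers can be numbered so that $v_1 \leq \dots \leq v_N$ and
\begin{equation} \label{eq:square}
u_i + v_i \leq 1, \qquad u_i + v_j \geq \alpha_{ij} \qquad \text{for all } i,j.
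\end{equation}
\end{claim}

\begin{proof}
Complete $\mu$ by pairing the unmatched workers arbitrarily with the unmatched and fictitious firms, and number the pairs by increasing salary. The total payoff of a pair is its output, $0+0$ or $1+0$, and so is at most $1$. The second inequality is \eqref{eq:core} for a real firm, and follows from $u_i = 1 \geq \alpha_{ij}$ and $v_j \geq 0$ for a fictitious one.
\end{proof}

\begin{proof}[Proof of \autoref{th:approx_lop}]
Let $N \geq 8$ and suppose that the event of Claim~\ref{cl:blocks} occurs. This event is unaffected by renumbering rows and columns, so we may take any core allocation and number the agents as in Claim~\ref{cl:square}. By \eqref{eq:square},
\begin{equation} \label{eq:step}
v_i \leq 1 - u_i \leq v_j + \eps \qquad \text{whenever } \alpha_{ij} \text{ is good.}
\end{equation}

Let $m = \lfloor N/2 \rfloor + 1$. For $2 \leq r \leq m$ put $s = \lfloor r/2 \rfloor$, so that $1 \leq s \leq N/3$ and $N+1-r \geq N-2s$. Then there is a good entry $\alpha_{ij}$ with $i \geq r$ and $j \leq s$, and there is one with $i \geq N+1-s$ and $j \leq N+1-r$. As the salaries are sorted, \eqref{eq:step} gives
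\[
v_r \leq v_s + \eps \qquad \text{and} \qquad v_{N+1-s} \leq v_{N+1-r} + \eps.
\]
Writing $D(r) = v_{N+1-r} - v_r$ and adding the two inequalities, we obtain
\[
D(\lfloor r/2 \rfloor) \leq D(r) + 2\eps.
\]
Now $D(m) \leq 0$, and at most $\log_2 N$ halvings take $m$ to $1$. Hence
\[
v_N - v_1 = D(1) \leq 2\eps \log_2 N.
\]

Every row has a good entry, by the case $s=1$ of Claim~\ref{cl:blocks}. So \eqref{eq:step} places every $1-u_i$, as well as every salary, in the interval $[v_1, v_N+\eps]$. Its length is at most $(2\log_2 N + 1)\eps \leq 4\eps\log N = \eta$, which proves the precise statement. Since $N \geq n$ and $\log^2(x)/x$ decreases for $x \geq 8$, parts 1 and 2 follow with $c = 48/\delta$; the values $n<8$ are absorbed in the term $O\left(\frac1n\right)$.
\end{proof}

\section{Applications} \label{sec:applications}

\autoref{th:approx_lop} puts the numbers $1-u_i$ in the same interval as the salaries. As a result, the two corollaries of \cite{hr2014} on the division of the surplus follow without a separate estimate of the value of the optimal assignment. In both statements $N \geq 8$, and $\eta$ is as in the theorem.

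\subsection{Balanced markets}

\cite{ss1971} proved that some core allocation, called firm-optimal, gives every worker her lowest salary in the core.

\begin{corollary} \label{cor:balanced}
Let $k(n) = 0$. With probability at least $1 - \frac{2}{N-1}$, in the firm-optimal core allocation every salary is at most $\eta$, every profit is at least $1-\eta$, and the workers receive at most a fraction $\eta$ of the surplus.
\end{corollary}

\begin{proof}
Some salary is $0$. Otherwise all agents are matched, and moving $\min_j v_j$ from each worker to her employer would preserve \eqref{eq:core} and lower every salary. The interval of \autoref{th:approx_lop} thus contains $0$, so $v_j \leq \eta$ and $1-u_i \leq \eta$ for all $i,j$. At most $n$ workers are paid, so salaries total at most $n\eta$, while profits total at least $n(1-\eta)$. This gives the bound on the workers' share.
\end{proof}

\subsection{Unbalanced markets}

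\begin{corollary} \label{cor:unbalanced}
Let $k(n) \geq 1$. With probability at least $1 - \frac{2}{N-1}$, the three bounds of Corollary~\ref{cor:balanced} hold in every core allocation.
\end{corollary}

\begin{proof}
Some worker is unmatched and has salary $0$. The rest of the previous proof applies unchanged.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The proof uses the core only through \eqref{eq:square}, and the density only through the estimate $\Pr(\alpha_{ij} < 1-\eps) \leq N^{-12/N}$. For independent productivities in $[0,1]$, any $\eps \geq 0$ that satisfies this estimate for all $i,j$ therefore bounds the dispersion by $(2\log_2 N+1)\eps$, with the same probability. This covers the extensions that \cite{hr2014} mention in a footnote. For large $N$ it suffices that the density be bounded below near the top of the support, and if $G$ has an atom there, one may take $\eps=0$ and there is no dispersion at all.

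The argument gives the rate stated in the original theorem, and not the finer rate $\frac{\log(n)}{n}$. One logarithm comes from the union bound and the other from the number of halvings. The method of \cite{fs2007} saves a logarithm by keeping track of the productivities of the matched pairs, of which we have used only that they are at most $1$.

\end{document}
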